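# Fully functional indexes for tries and strings in O(r) words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a trie have $n$ nodes and $r$ runs in its XBW transform. We show that $O(r)$ words suffice for bidirectional pattern search, for locating, and for navigating the trie and its suffix tree, in $O(n^\varepsilon)$ time per operation for any fixed $\varepsilon>0$. The time is polylogarithmic with $O(r\log n/\log\log n)$ words, and logarithmic with $O(r\log(2n/r))$ words. The previous run-length index for tries needs $2n$ additional bits and searches in one direction only. The first two bounds are new even for the suffix array of a string.

The proof has two parts. The Euler tour of a trie has a macro scheme of size $O(r)$. Every macro scheme supports prefix sums and range minima in space proportional to its size.

## 1. Introduction

Consider a trie with $n\ge2$ nodes and edge labels in $[1,\sigma]$, where $\sigma=n^{O(1)}$. Let $\lambda(v)$ be the label of the edge entering $v$, and give the root the label $\#=0$. Let $\mathrm{str}(v)$ be the sequence of labels from the root to $v$, starting with $\#$.

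We number the nodes $0,\dots,n-1$ by comparing these strings from right to left, so the root is node $0$. Let $\mathrm{lcs}(v)$ be the length of the longest common suffix of $\mathrm{str}(v-1)$ and $\mathrm{str}(v)$, with $\mathrm{lcs}(0)=\mathrm{lcs}(n)=0$. For a pattern $P$, the nodes $v$ such that $\mathrm{str}(v)$ ends with $P$ form an interval $I(P)$. The *locus* of $P$ is the pair $(|P|,I(P))$.

A *$c$-run* is a maximal interval of nodes that all have a child labeled $c$. Let $r$ be the total number of runs. This is Prezza's measure [15] for the XBW transform [6], and on a path it counts the runs of the Burrows–Wheeler transform (BWT). It can be as small as $O(\log n)$ even for a complete binary tree, such as the trie of $\{1,2\}\{3,4\}\cdots\{2k-1,2k\}$.

### Previous results

**Tries.** Inenaga [9] gave the first linear-space index for *bidirectional* search, in which the pattern grows at either end. It takes $O(n)$ words and $O(\log\sigma)$ time per letter. He asked whether a BWT for tries can support such searches in succinct or compressed space. He also asked for an $O(n)$-space representation of the compact directed acyclic word graph (CDAWG) of a trie, which can have $\Theta(n^2)$ edges.

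The XBW transform counts occurrences in entropy-bounded space [3, 6]. Prezza [15] *locates* a pattern of length $m$, that is, reports the preorder numbers of the $occ$ nodes in $I(P)$, in $O(m\log\sigma+occ)$ time. He uses $O(r)$ words plus $2n+o(n)$ bits for the topology, and asks whether the topology can also be compressed into $O(r)$ words.

**Strings.** Gagie, Navarro and Prezza [8] locate in $O(r)$ words. Their structures for text access, the suffix array and the suffix tree take $O(r\log(n/r))$ words. Kempa and Kociumaka [10] support the suffix array in $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words, where $\delta=O(r)$ is the substring complexity. Both bounds are $\Theta(r\log n)$ when $\delta=\Theta(r)$ and $r\le n^{1-\Omega(1)}$.

For a string with $z$ LZ77 phrases, Shibata and Fujie [16] recently constructed left-pointing parses of any height $D\ge\log(n/z)$ and size
$$O\Big(z+\frac{z\log(n/z)}{\log(1+D/\log(n/z))}\Big).$$
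This gives a trade-off for text access in terms of $z$. It does not give our bounds in terms of $r$, because $z$ can be $\Omega(r\log n)$ [12]. For parses with $b$ phrases that copy in both directions, Cicalese et al. [4] use $O(b\log_w(n/b))$ words of $w$ bits. Their query time includes the height of the queried position in the parse, which can be polynomial in $n$.

### New results

We support the following operations.

- **(A)** The preorder number, depth, subtree size and lcs value of a node.
- **(B)** Level ancestors, lowest common ancestors, and the node with a given preorder number.
- **(C)** Bidirectional search: from the locus of an occurring pattern $P$, compute the locus of $cP$, of $Pc$, or of any substring of $P$.
- **(D)** Parent, child by letter, lowest common ancestor, string depth, suffix link and Weiner link in the suffix tree of the reversed strings $\mathrm{str}(v)$. Also, edge traversal in the directed acyclic word graph (DAWG) and the CDAWG of the trie.

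**Theorem 1.** Let $t\ge2$ and $h=1+\log_t(n/r)$. There is an index of $O(rh)$ words that supports (A) in $O(th)$ time and (B)–(D) in $O(th^2\log n)$ time. It locates a pattern of length $m\ge1$ in $O(m\log\log n+th+occ)$ time.

There is also an index of $O(r\log(2n/r))$ words for which both $th$ and $th^2\log n$ are replaced by $\log n$.

In particular, for fixed $\varepsilon>0$:

| Space in words | (A), and the additive cost of locating | (B)–(D) |
|---|---|---|
| $O(r)$ | $O(n^\varepsilon)$ | $O(n^\varepsilon)$ |
| $O(r\log n/\log\log n)$ | $O(\log^{1+\varepsilon}n)$ | $O(\log^{3+\varepsilon}n)$ |
| $O(r\log(2n/r))$ | $O(\log n)$ | $O(\log n)$ |

This answers both of Inenaga's questions. It also meets Prezza's space target, at an additive cost of $O(n^\varepsilon)$ per located pattern.

**Corollary 2.** A string of length $n$ with $r$ BWT runs can be stored in $O(rh)$ words so that any entry of the text, suffix array, inverse suffix array or LCP array is returned in $O(th)$ time. The suffix tree operations take $O(th^2\log n)$ time.

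To my knowledge, this is the first suffix array with $O(n^\varepsilon)$ query time in $O(r)$ words. It is also the first with polylogarithmic query time in $o(r\log n)$ words for every string.

The main tool concerns macro schemes. A *macro scheme* of size $b$ for $T[0..n)$ partitions the positions into $b$ intervals called phrases. Each phrase is either one *explicit* position or a *copy phrase*. On each copy phrase a translation $f$ is given, with $T[p]=T[f(p)]$. The resulting partial map $f$ must have no cycles. Copies may point in either direction.

**Theorem 3.** Let $T[0..n)$ be a sequence of $O(\log n)$-bit integers with a macro scheme of size $b$, and let $A[x]=\sum_{p<x}T[p]$. For $t\ge2$ and $h=1+\log_t(n/b)$, a structure of $O(bh)$ words supports:

1. access to $A[x]$, in $O(th)$ time;
2. the leftmost minimum of $A$ on a range, in $O(th^2)$ time;
3. *threshold search*, which finds the first or last $x$ in a range with $A[x]\le a$, in $O(th^2\log n)$ time.

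For left-pointing schemes, access to $T$ with essentially this trade-off follows from [16]. We need copies in both directions, and we need range minima.

Section 5 shows that the trade-off between space and time is optimal among structures that only follow copies. We do not obtain $n^{o(1)}$ time in $O(r)$ words, which is open even for text access [5].

**Model.** We use a word RAM with $\Omega(\log n)$-bit words. We use the standard linear-space static structures for dictionaries and range minima, with $O(1)$ query time, and for predecessor search, with $O(\log\log n)$ query time. Queries are deterministic and worst-case, except in Proposition 9. Everything can be built in expected time polynomial in $n$.

## 2. The Euler tour of a trie is compressible

Nodes with the same label are consecutive and are ordered like their parents. Call a node $v$ *regular* if
$$v\ge2,\qquad \lambda(v-1)=\lambda(v),\qquad \mathrm{par}(v-1)=\mathrm{par}(v)-1 .$$
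A non-root node $v$ is irregular exactly when its parent is the first node of a $\lambda(v)$-run. Counting the root, there are $r+1$ irregular nodes.

Each node $v$ has two *darts*: $v{\downarrow}$ for entering it and $v{\uparrow}$ for leaving it. The Euler tour lists the $2n$ darts in depth-first order, visiting children by increasing label. We use the following notation:

- $\mathrm{pos}(d)\in[0,2n)$ is the position of the dart $d$, and $\mathrm{next}(d)$ is its successor.
- $\mathrm{node}[p]$ is the node of the dart at position $p$.
- $\mathrm{open}(v)=\mathrm{pos}(v{\downarrow})$ and $\mathrm{close}(v)=\mathrm{pos}(v{\uparrow})$.
- If $d$ is a dart of $v\ge1$, then $d^-$ is the dart of $v-1$ with the same direction.

Call a dart $d\ne0{\uparrow}$ *good* if $d$ and $\mathrm{next}(d)$ both belong to regular nodes and
$$\mathrm{next}(d^-)=\mathrm{next}(d)^- .$$

**Lemma 4.** At most $5r+4$ darts are not good.

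*Proof.* For at most $4(r+1)$ darts $d$, including $0{\uparrow}$, one of $d$ and $\mathrm{next}(d)$ belongs to an irregular node. Let $d$ be any other dart.

The pair $(d,\mathrm{next}(d))$ is described by a node $u$ and two consecutive entries $a<c$ of the list consisting of $-\infty$, the child labels of $u$, and $+\infty$:

- $d$ is $u{\downarrow}$ if $a=-\infty$, and otherwise it is the up-dart of the $a$-child of $u$.
- $\mathrm{next}(d)$ is $u{\uparrow}$ if $c=+\infty$, and otherwise it is the down-dart of the $c$-child of $u$.

By regularity, $a$ and $c$ also occur in the list of $u-1$, and the same two rules applied to $u-1$ give $d^-$ and $\mathrm{next}(d)^-$. So $d$ is good unless $u-1$ has a child label $x$ with $a<x<c$.

In that case $u$ has no $x$-child, so an $x$-run ends at $u-1$. This run determines $u$ and $x$, and hence $a$, $c$ and $d$. There are therefore at most $r$ such darts. ∎

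One more array will support left extensions. For $v\ge1$, let $\mu(v)$ be the letter of $\mathrm{str}(v)$ just before its longest common suffix with $\mathrm{str}(v-1)$. It exceeds the corresponding letter of $\mathrm{str}(v-1)$, so $1\le\mu(v)\le\sigma$. Put
$$K[v]=(\sigma+1)\,\mathrm{lcs}(v)-\mu(v),\qquad K[0]=0 .$$
Then $\mathrm{lcs}(v)=\lceil K[v]/(\sigma+1)\rceil$. Access, minimum values and threshold searches on lcs therefore reduce to the same queries on $K$.

The next lemma extends the differential arrays of [8] from paths to tries.

**Lemma 5.** Each of the following sequences has a macro scheme of size $O(r)$:

- (a) the pairs (direction, label) along the Euler tour;
- (b) the differences $\mathrm{node}[p+1]-\mathrm{node}[p]$;
- (c) the values $G(d)=\mathrm{pos}(d)-\mathrm{pos}(d^-)$, for $d=1{\downarrow},\dots,(n-1){\downarrow},1{\uparrow},\dots,(n-1){\uparrow}$;
- (d) the differences $K[v]-K[v-1]$.

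*Proof.* It suffices to give an acyclic, value-preserving partial map $f$ on the positions with two properties. It must be undefined at only $O(r)$ positions, and it must satisfy $f(p+1)=f(p)+1$ whenever both sides are defined. The maximal intervals on which $f$ is defined are then the copy phrases.

(a), (b). For a good dart $d$ at position $p$, set $f(p)=\mathrm{pos}(d^-)$. Goodness says that $\mathrm{next}(d)^-$ is at position $f(p)+1$. This gives the translation property. It also shows that $f$ preserves (b), and regularity shows that it preserves (a). Each application of $f$ decreases the node number, so there are no cycles.

(c). For a good dart $d$, set $f(d)=\mathrm{next}(d)$. Both terms of $G$ increase by one, so $G$ is preserved. The predecessors of $d$ and $f(d)$ in the list are $d^-$ and $f(d)^-=\mathrm{next}(d^-)$, which gives the translation property. Each application of $f$ increases the tour position.

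(d). If $v$ is regular, then $K[v]=K[\mathrm{par}(v)]+\sigma+1$. Set $f(v)=\mathrm{par}(v)$ whenever $v$ and $v-1$ are both regular. Since $\mathrm{par}(v-1)=\mathrm{par}(v)-1$, this map preserves the differences and has the translation property. Each application decreases the depth. ∎

## 3. Queries on a macro scheme

We now prove Theorem 3. Block trees [2, 8] move a query closer and closer to a phrase boundary, storing $O(b)$ pointers each time the distance halves. We reduce the distance by a factor $\tau$ with the same $O(b)$ pointers.

Random shortcuts were used by Kempa and Saha [11] for LZ-End. With copies in both directions, a trajectory can avoid all shortcuts by returning to the same places many times. We skip these laps arithmetically, in the spirit of [1].

### 3.1 Moves

Let $\tau=\max(2,\lfloor t^{1/5}\rfloor)$, where we may assume $t\le n$. Put $\ell_k=\tau^k$ and $H=\lceil\log_\tau(n/b)\rceil$. Then $\tau^5=O(t)$ and $H+1=O(h)$.

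A *point* is an integer in $[0,n]$. The *boundaries* are the endpoints $s,e$ of the phrases $[s,e)$. Let $\mathrm{dist}(x)$ be the distance from $x$ to the nearest boundary. Pad $T$ on both sides with a new letter of weight zero, and extend $A$ accordingly.

The *$\rho$-window* of $x$ is the interval of positions $[x-\rho,x+\rho)$. Write $x\sim_\rho y$ if the $\rho$-windows of $x$ and $y$ have equal contents. In that case, for $|u|\le\rho$,
$$x+u\sim_{\rho-|u|}y+u\qquad\text{and}\qquad A[x+u]-A[y+u]=A[x]-A[y].\tag{1}$$
If $\rho\ge1$ and $x$ is a point, then so is $y$, because of the padding.

A *$\rho$-move* from $x$ is a point $y\sim_\rho x$ together with the number $A[x]-A[y]$. Moves compose, and a $\rho$-move is also a $\rho'$-move for every $\rho'\le\rho$.

Let $J$ be an interval of at least two positions inside one phrase, necessarily a copy phrase. To *push* $J$, apply $f$ repeatedly while the image stays inside one phrase. This stops because $f$ has no cycles. The result is a translate $f^j(J)$, with $j\ge1$, that has the same contents as $J$ and has a boundary in its interior.

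In particular, every point $x$ has a $\rho$-move to a point with $\mathrm{dist}<\rho$. If $\mathrm{dist}(x)\ge\rho$, push the $\rho$-window of $x$.

At level $k$, write $\ell=\ell_k$ and divide the points into *cells* $[i\ell,(i+1)\ell)$. To *mark* a cell is to store, in a dictionary, a $3\ell$-move from its left end to a point with $\mathrm{dist}<3\ell$. By (1), every point of a marked cell then has a known $2\ell$-move to a point with $\mathrm{dist}<4\ell$.

### 3.2 Descending one level

**Lemma 6.** Let $0\le k<H$ and $\ell=\ell_k$. There is a structure of $O(b)$ words that, given a point $x$ with $\mathrm{dist}(x)<5\tau\ell$, finds an $\ell$-move from $x$ to a point with $\mathrm{dist}<5\ell$. It takes $O(\tau^4)$ time.

*Proof.* Put $L=7\tau\ell$, and let $Z$ be the set of points with $\mathrm{dist}\le L-2\ell$. The set $Z$ meets $M=O(b\tau)$ cells.

*Step 1: a map that stays in $Z$.* In each phrase, consider the points with $2\ell\le\mathrm{dist}\le L-2\ell$. Split them according to the nearer end of the phrase, breaking ties to the left. This gives at most $2b$ disjoint nonempty intervals, which we call *segments*.

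The $2\ell$-windows of the points of a segment cover an interval $J$ inside the phrase, with $4\ell\le|J|\le L$. Push $J$, and let $F$ be the resulting translation, restricted to the segment. Then:

- $F(p)\sim_{2\ell}p$, and $A[p]-A[F(p)]$ is constant on the segment. We store this constant and the translation.
- $F(p)\in Z$. Indeed, the pushed interval has length at most $L$ and contains a boundary, and $F(p)$ is at least $2\ell$ from both of its ends.
- $F$ has no cycles, since $F(p)=f^j(p)$ for some $j\ge1$.

*Step 2: basic marks.* Mark every cell that contains a point with $\mathrm{dist}<2\ell$. Also mark every cell that contains a point within distance $\ell$ of an end of a segment. These are $O(b)$ cells. Every point of $Z$ in an unmarked cell now lies in a segment with more than $\ell$ points.

To find that segment, keep a dictionary that lists, for each block $[iL,(i+1)L)$, the segments with more than $\ell$ points that meet the block. Only nonempty lists are stored. Each segment is in at most two lists, and each list has $O(\tau)$ entries. So one application of $F$ takes $O(\tau)$ time.

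*Step 3: further marks.* Let $g\in Z$ be the left end of a cell. Its *walk* is the sequence $g_0=g$, $g_{i+1}=F(g_i)$. The walk stops at the first point that lies in a marked cell or in a previously visited cell.

Call $g$ *long* if, with only the basic marks, its walk takes at least $\tau^2$ steps. The first $\tau^2$ points of such a walk lie in distinct cells.

Sample each of the $M$ cells independently with probability $1/\tau$, and mark the sampled cells. Then mark the cell of every long $g$ whose first $\tau^2$ cells were all unsampled. The expected number of new marks is at most
$$M/\tau+M(1-1/\tau)^{\tau^2}\le 2M/\tau=O(b).$$
Fix an outcome with $O(b)$ marks. Every walk now stops within $\tau^2$ steps. If we detect repeated cells by scanning the walk so far, it takes $O(\tau^4)$ time.

*Step 4: skipping laps.* Suppose a walk stops at $g_j$, in the unmarked cell of an earlier point $g_i$. Put $d=g_j-g_i$. Since $F$ has no cycles, $0<|d|<\ell$.

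Let $q\ge0$ be the largest integer such that $g_a+qd$ lies in the segment of $g_a$ for every $i\le a<j$. It is computed with one division for each $a$. Segments are intervals on which $F$ is a translation, so
$$F(g_a+q'd)=g_{a+1}+q'd\qquad(i\le a<j,\ \ 0\le q'\le q).$$
Since $g_j=g_i+d$, the $F$-orbit of each $g_a$ reaches $g_a+qd$ after $q$ laps through the same segments. Hence
$$g_a+qd\sim_{2\ell}g_a,\qquad A[g_a]-A[g_a+qd]=q\,(A[g_i]-A[g_j]).$$
By the maximality of $q$, some $g_a+(q+1)d$ lies outside the segment of $g_a$. For this $a$, the point $g_a+qd$ is within distance $\ell$ of an end of that segment, so its cell is marked. In all cases, then, we obtain a $2\ell$-move from $g$ into a marked cell.

*Step 5: the query.* Let $g$ be the left end of the cell of $x$. Then $\mathrm{dist}(g)<5\tau\ell+\ell\le L-2\ell$, so $g\in Z$. Move from $g$ into a marked cell, and use the move stored there. This gives a $2\ell$-move from $g$ to a point with $\mathrm{dist}<4\ell$. Adding the offset $x-g<\ell$ and applying (1) gives the required move. ∎

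### 3.3 Access

Store the structure of Lemma 6 for every $k<H$, and mark all $O(b)$ cells of level $H$. This takes $O(bh)$ words.

Given a point $x$ and a level $k$, use the top-level mark and then descend to level $k$. In $O(\tau^4h)$ time we obtain an $\ell_k$-move from $x$ to a point with $\mathrm{dist}<5\ell_k$. We call this *relocating $x$ to level $k$*.

Store $A[y]$ for the $O(b)$ points with $\mathrm{dist}(y)<5$. Relocating $x$ to level $0$ then gives $A[x]$. This proves part 1 of Theorem 3.

### 3.4 Range minima

Let $\rho_k=\lfloor\ell_k/2\rfloor$. Call a point $p$ *$k$-low* if
$$A[p]<A[p-u]\quad\text{and}\quad A[p]\le A[p+u]\qquad\text{for all }1\le u\le\rho_k .$$
Every point is $0$-low. Two $k$-low points $p<p'$ within distance $\rho_k$ would give $A[p]\le A[p']<A[p]$. So distinct $k$-low points are more than $\ell_k/2$ apart.

For each $k<H$, store the $O(b)$ points that are $k$-low and have $\mathrm{dist}<6\ell_k$, in a dictionary indexed by cell. If $x\sim_{\ell_k}y$ and $|u|\le\rho_k$, then by (1) $x+u$ is $k$-low exactly when $y+u$ is. One relocation therefore lists all $k$-low points in $[x-\rho_k,x+\rho_k]$, an interval of at least $\ell_k$ integers.

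There are only $O(b)$ points that are $H$-low. Store all of them in order, with a leftmost-minimum structure on their values. For each cell of level $H$, store how many of them precede it.

Now let $p$ be the leftmost minimum of $A$ on $[x,y]$. Let $k\le H$ be the largest index with $\rho_k\le\min(p-x,y-p)$. Then $p$ is $k$-low, and there are two cases.

- If $k=H$, then $p$ is the leftmost minimum among the $H$-low points in $[x,y]$. That point is found in $O(1)$ time.
- If $k<H$, then $p$ is within distance $\rho_{k+1}\le\tau\ell_k$ of $x$ or $y$. The $O(\tau)$ $k$-low points in these two neighborhoods are listed with $O(\tau)$ relocations.

Trying every $k$ produces $O(\tau h)$ candidates in $[x,y]$, and $p$ is among them. Evaluating $A$ on all of them takes $O(\tau^5h^2)=O(th^2)$ time. This proves part 2. Part 3 follows by binary search with range minima. ∎

### 3.5 The logarithmic-time version

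For the last row of the table, known tools suffice.

**Lemma 7.** All three queries of Theorem 3 can be supported in $O(\log n)$ time with $O(b\log(2n/b))$ words.

*Proof.* By [12], a sequence with a macro scheme of size $b$ has a grammar of size $O(b\log(2n/b))$ and height $O(\log n)$, with rules $X\to a$, $X\to YZ$ and $X\to Y^j$. As in [8], store for each nonterminal its length, its sum and its minimum prefix sum.

A range decomposes into $O(\log n)$ powers of nonterminals. In a power, the minima of the successive copies form an arithmetic progression. So the minimum of a power takes $O(1)$ time to find, as does the first or last copy that reaches a threshold. Scan the pieces, then descend into the relevant one. ∎

## 4. The index

Apply Theorem 3, or Lemma 7, to the sequences of Lemma 5. By splitting phrases, we may assume that each scheme has $\Theta(r)$ phrases. Prefix sums give access to $\mathrm{node}$, $\mathrm{open}$, $\mathrm{close}$ and $K$.

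A macro scheme stays valid when the letters are mapped to integers. So Lemma 5(a) also gives all three queries on the following arrays:

- $X[p]$, the number of down-darts minus the number of up-darts before position $p$;
- $Y[p]$, minus the number of down-darts before position $p$.

We also store the runs, keyed by letter and first node, and the irregular nodes. With $O(r)$ words, predecessor search then gives labels, parents and children by letter in $O(\log\log n)$ time.

Each operation below uses $O(1)$ of these primitive queries, and (A) uses only accesses.

### Tree navigation

These are the usual formulas for balanced parentheses [13]. Counting preorder numbers from $0$,
$$\mathrm{depth}(v)=X[\mathrm{open}(v)],\quad \mathrm{pre}(v)=\frac{\mathrm{open}(v)+\mathrm{depth}(v)}2,\quad \mathrm{size}(v)=\frac{\mathrm{close}(v)-\mathrm{open}(v)+1}2 .$$

- The node with preorder number $i$ is $\mathrm{node}[p-1]$, for the first $p$ with $Y[p]\le-i-1$.
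- The ancestor of $v$ at depth $k$ is $\mathrm{node}[p]$, for the last $p\le\mathrm{open}(v)$ with $X[p]\le k$.
- If $\mathrm{open}(u)<\mathrm{open}(v)$, the lowest common ancestor of $u$ and $v$ has depth $\min\{X[p]:\mathrm{open}(u)<p\le\mathrm{open}(v)\}-1$.

### Bidirectional search

Let $P$ have locus $(m,[i,j])$.

*Appending $c$.* The interval $I(Pc)$ consists of the $c$-children of the nodes in $[i,j]$. Predecessor searches among the $c$-runs find its ends in $O(\log\log n)$ time, as in [6, 15].

*Prepending $c$.* We may assume that $P$ does not start with $\#$. For $v\in[i,j]$, let $\nu(v)$ be the letter before the suffix $P$ of $\mathrm{str}(v)$. It is the label of the $m$-th ancestor of $v$, and it is nondecreasing in $v$.

For $i<v\le j$ we have $\mathrm{lcs}(v)\ge m$. Equality holds exactly when $\nu(v)>\nu(v-1)$, and then $\mu(v)=\nu(v)$. If $\mathrm{lcs}(v)>m$, then $K[v]>(\sigma+1)m$. Consequently,
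$$K[v]\le(\sigma+1)m-c\iff \nu(v)>\nu(v-1)\ \text{ and }\ \nu(v)\ge c .$$
Let $s(c)$ be the first $v\in[i,j]$ with $\nu(v)\ge c$, or $j+1$ if there is none. If $\nu(i)\ge c$, then $s(c)=i$. Otherwise one threshold search on $K$ over $(i,j]$ finds $s(c)$. Finally, $I(cP)=[s(c),s(c+1))$.

*Taking a substring.* Let $\mathrm{loc}(v,k)$ be the locus of the length-$k$ suffix of $\mathrm{str}(v)$. For $k=0$ its interval contains all nodes. For $k\ge1$, it starts at the last $u\le v$ with $\mathrm{lcs}(u)<k$, and it ends just before the first $u>v$ with $\mathrm{lcs}(u)<k$. These are two threshold searches. A nonempty substring $P[a..e)$ has locus $\mathrm{loc}(w,e-a)$, where $w$ is the $(m-e)$-th ancestor of $i$.

### The suffix tree and the DAWG

The leaves of the suffix tree are the trie nodes in order, and we represent a suffix-tree node by its leaf interval.

For any $i\le j$, the lowest common ancestor of the leaves in $[i,j]$ has string depth $k=\mathrm{depth}(i)+1$ if $i=j$, and $k=\min_{i<v\le j}\mathrm{lcs}(v)$ otherwise. Its locus is $\mathrm{loc}(i,k)$. This gives string depths and lowest common ancestors.

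The parent of the node $[i,j]$ is $\mathrm{loc}(i,\max(\mathrm{lcs}(i),\mathrm{lcs}(j+1)))$. Since the suffix tree spells reversed strings, taking a child is prepending a letter, a Weiner link is appending a letter, and a suffix link is deleting the last letter.

The states of the DAWG are the distinct nonempty sets $I(P)$, and a transition appends a letter.

### The CDAWG

A pattern is *right-maximal* unless all nodes in its interval have exactly one child, with a common label. A CDAWG edge appends one letter and then extends the pattern until it is right-maximal [9]. To perform this extension, define two arrays.

- $U[v]$ is the number of steps down from $v$ to the first node that does not have exactly one child.
- $V[v]$ is the number of steps for which $v-1$ and $v$ can descend together while both have exactly one child, with the same label. Put $V[0]=0$.

The differences of $U$ and of $V$ have macro schemes of size $O(r)$. To see this, split the nodes into at most $2r+1$ intervals on which the set of child labels is constant. Make the first two entries of each interval explicit, and treat the other entries as follows.

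- If the interval has exactly one child label, the child map is a translation that lowers $U$ and $V$ by one, except possibly at the first node. The difference at $v$ is copied from the child of $v$.
- In any other interval $U=V=0$, and the difference at $v$ is copied from $v-1$.

A chain of copies increases the depth until it stops or enters an interval of the second kind. There it moves left to an explicit entry. So the scheme has no cycles, and we can store $U$ and $V$ like the other arrays.

From an interval $[i,j]$, the extension has length $k=\min(U[i],\min_{i<v\le j}V[v])$. It reaches the interval $[i',i'+j-i]$, where $i'=\mathrm{node}[\mathrm{open}(i)+k]$. Its letters are those on the path from $i$ to $i'$.

### Locating

Define a permutation $\varphi$ of $[0,n)$ by $\varphi(\mathrm{pre}(v))=\mathrm{pre}((v-1)\bmod n)$.

**Lemma 8.** The set $[0,n)$ can be split into $O(r)$ intervals on each of which $\varphi$ is a translation.

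*Proof.* Cut the Euler tour after every dart that is not good. By Lemma 4 this gives $O(r)$ pieces. The down-darts of a piece have consecutive preorder numbers.

If a piece has at least two darts, then $d\mapsto d^-$ maps it onto a contiguous part of the tour, preserving order and directions. So the images of its down-darts also have consecutive preorder numbers. A piece with one dart is trivial. ∎

Nishimoto and Tabei [14] store such a permutation in $O(r)$ words so that, after one predecessor search, each successive application takes $O(1)$ time. To locate $P$, compute $I(P)=[i,j]$ by $m$ appends, compute $\mathrm{pre}(j)$, and apply $\varphi$ a total of $j-i$ times. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Apply Theorem 1 to the path that spells the string backwards. The node at depth $k$ represents the suffix of length $k$, and the label of its child is the letter before that suffix. So the nodes are numbered in suffix order, and the runs of the trie are the BWT runs other than the terminator's.

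We have $\mathrm{SA}[v]=n-\mathrm{open}(v)$, $\mathrm{ISA}[x]=\mathrm{node}[n-x]$ and $\mathrm{LCP}=\mathrm{lcs}$. The text is read by applying Theorem 3 to the labels in Lemma 5(a). ∎

### Online search in O(r) words

If the intermediate loci are not needed, bidirectional search is fast even in $O(r)$ words.

**Proposition 9.** Suppose a fixed pattern of length $m$ is revealed one letter at a time, each at either end. With an $O(r)$-word index and $O(m)$ working space, we can decide after every letter whether the current pattern occurs. The answers are always correct, and the expected total time is $O(m\log n\log\log n)$.

*Proof.* Maintain the two end nodes of one occurrence, starting with a uniformly random node for the empty pattern. When a letter arrives, try to extend this occurrence by one parent or child step.

If that fails, recompute $I(P)$ by appends. If it is empty, all remaining answers are negative. Otherwise choose a uniformly random node of $I(P)$, and find the other end of its occurrence by parent steps. Such a restart takes $O(m\log\log n)$ time.

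Let $o_k$ be the number of occurrences after $k$ letters. An occurrence extends by a given letter in at most one way. By induction, the maintained occurrence is therefore uniformly distributed. While $o_k>0$, step $k$ restarts with probability $1-o_k/o_{k-1}\le\ln(o_{k-1}/o_k)$. The expected number of restarts is at most $1+\ln n$. ∎

## 5. Optimality among structures that follow copies

A *copy system* for a string is a set of items. Each item is either an explicit position or an equation between two occurrences of a substring. The system has *depth* $D$ if every position can be carried to an explicit one by at most $D$ applications of equations, in either direction.

Grammars, block trees and height-bounded parses all give copy systems. Shibata and Fujie [16] proved a tight bound for left-pointing parses in terms of $z$. The next theorem covers all copy systems and is stated in terms of $r$. Bit reversal is also used for related separations in [7]. The theorem limits this class of structures and is not a word-RAM lower bound.

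**Theorem 10.** For every large power of two $N$ there is a path trie with $N^2$ edges and $r=\Theta(N)$ that has the following property. For $\log^2N\le D\le N$, the smallest copy system of depth $D$ for its label sequence has size $\Theta(N\log_DN)$.

*Proof.* Let $\pi$ be the bit-reversal permutation of $[0,N)$. Form an $N\times N$ table whose entry in row $i$ and column $x$ is $2x+1$ if $i\le\pi(x)$, and $2x+2$ otherwise. Read the table row by row.

The entries of each column are nondecreasing. Hence the trie nodes of one column are consecutive and sorted by row, and their child label changes at most once. There are at least $N$ distinct letters, so $N\le r\le2N+1$. Consecutive rows differ in one entry, so the string also has a macro scheme of size $O(N)$.

*Every equation has small area.* Letters identify columns, so an equation of width $w$ shifts by a whole number $k\ge1$ of rows. Rows $i$ and $i+k$ agree in column $x$ exactly when $\pi(x)\notin[i,i+k)$. The earlier side of the equation therefore contains no full row. Hence $w<2N$, and this side contains at least $w/2$ consecutive entries of one row.

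Those entries include an aligned block of $2^a>w/8$ columns. On such a block, $\pi$ takes all values of one residue class modulo $N/2^a$. Thus $k<N/2^a$, and
$$wk<8N.\tag{2}$$

*Lower bound.* Take a system of size $S$ and depth $D$. Every column needs an explicit position, so $S\ge N$. We may assume $S\le N\log N$. Put $C=\lceil64S/N\rceil$. View each equation as $w$ vertical arcs of length $k$.

Fix an integer $\Lambda\ge1$ with $C\Lambda\le N$. Call a position *terminal* if it is explicit or is an end of an arc longer than $C\Lambda$. By (2), there are at most $16NS/(C\Lambda)$ terminals. So at most $32NS/C\le N^2/2$ positions are fewer than $\Lambda$ rows from a terminal in their column.

Take any other position $p$, and follow its route to an explicit position as far as the first terminal. This part of the route uses only arcs of length at most $C\Lambda$. It covers all $\Lambda$ unit steps of the column on one side of $p$. Arcs of length at most $\Lambda/(2D)$ cover at most $\Lambda/2$ of these steps. The remaining steps are covered by arcs with length in
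$$\big(\Lambda/(2D),\ C\Lambda\big].\tag{3}$$
A unit step is counted for at most $2\Lambda$ positions $p$. So the arcs with length in (3) cover at least $N^2/8$ unit steps. By (2), they come from at least $N/64$ equations.

The ranges (3) are disjoint for $\Lambda=(2DC)^j$ with $0\le j<\lfloor\log N/\log(2DC)\rfloor$. Since $C=O(\log N)$ and $S\ge N$, we get $S=\Omega(N\log_DN)$.

*Upper bound.* Use the access structure of Section 3 with $t=D$. On this string no walk returns to an unmarked cell. A return would give an equation with shift $N\le|d|<\ell$ and width $4\ell>2N$, which is impossible.

An access therefore only follows stored equations to one of $O(N)$ final positions, which we make explicit. This is a copy system of size $O(N\log_DN)$. Its depth is $O(D^{2/5}\log N)$, which is at most $D$ for large $N$. ∎
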